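\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Real interpolation of Sobolev spaces by Lipschitz extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Badr's theorem that $W^1_p$ is a real interpolation space between $W^1_r$ and $W^1_\infty$, for $1\le r\le q<p<\infty$, on complete Riemannian manifolds with local doubling and a local $q$-Poincar\'e inequality. It uses no Calder\'on--Zygmund decomposition, Whitney covering or maximal operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much Calder\'on--Zygmund theory is needed to interpolate the Sobolev spaces $W^1_p$ on a manifold? We show that the finite Vitali lemma and a geometric series are enough to prove the following theorem of Badr \cite[Theorem 1.1]{badr}.

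\begin{thm}\label{IS}
Let $M$ be a complete Riemannian manifold on which the local doubling property $(D_{loc})$ and the local Poincar\'e inequality $(P_{qloc})$ hold, where $1\le q<\infty$. If $1\le r\le q<p<\infty$, then
$$
W^1_p=(W^1_r,W^1_\infty)_{1-\frac rp,\,p}
$$
with equivalent norms.
\end{thm}

It follows from an estimate of the $K$-functional. For a function $u$ with decreasing rearrangement $u^*$, put
$$
N_s(u,t)=\Bigl(\frac1t\int_0^t u^*(\tau)^s\,d\tau\Bigr)^{\frac1s}.
$$
This is the quantity written $|u|^{s**\frac1s}(t)$ in \cite{badr}.

\begin{thm}\label{EK}
Let $M$ and $q$ be as in Theorem \ref{IS}. There is a constant $C$, depending only on the constants and radii in $(D_{loc})$ and $(P_{qloc})$, with the following property. If $1\le r\le q$, $t>0$, $f\in W^1_{1,loc}$ and $h=|f|+|\nabla f|$, then
$$
t^{\frac1r}N_r(h,t)\le K(f,t^{\frac1r},W^1_r,W^1_\infty)\le C\,t^{\frac1r}N_q(h,t).
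$$
\end{thm}

Here $K=\infty$ when $f\notin W^1_r+W^1_\infty$. Theorem \ref{EK} contains \cite[Theorem 1.2]{badr}. As it applies to every $f\in W^1_{1,loc}$, the characterization of $K$ on all of $W^1_q+W^1_\infty$ needs no separate argument.

Let $q_0$ be the infimum of the exponents $q\ge1$ for which $(P_{qloc})$ holds. Reiteration gives \cite[Corollary 1.3]{badr}:

\begin{cor}\label{CIS}
Let $M$ be as in Theorem \ref{IS}. If $1\le p_1<p<p_2\le\infty$, $p>q_0$ and $\frac1p=\frac{1-\theta}{p_1}+\frac\theta{p_2}$, then $W^1_p=(W^1_{p_1},W^1_{p_2})_{\theta,p}$ with equivalent norms.
\end{cor}

Leaving out the term $|f|$ in the proof, we obtain the homogeneous result \cite[Theorem 1.4]{badr}.

\begin{thm}\label{IHS}
Let $M$ be a complete Riemannian manifold on which the global conditions $(D)$ and $(P_q)$ hold. If $1\le r\le q<p<\infty$, then $\dot W^1_p=(\dot W^1_r,\dot W^1_\infty)_{1-\frac rp,\,p}$ with equivalent norms.
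\end{thm}

On $\mathbb R^n$, Theorem \ref{IS} is due to DeVore and Scherer \cite{devore}. Other proofs, which use Whitney's extension and covering theorems, are in Calder\'on--Milman \cite{calderon} and Bennett--Sharpley \cite{bennett}. On manifolds, Badr adapts the Calder\'on--Zygmund decomposition of Auscher and Coulhon \cite{auschercoulhon}. She takes a Whitney covering of a level set of a maximal function and glues the averages of $f$ with a partition of unity. Differentiating the resulting series is a delicate point, see \cite{auscher}. The local hypotheses then require a second covering, a second partition of unity, and a lemma on doubling relative to balls. The decomposition is also the tool of the later papers \cite{badrweight,badrbernicot}. Bernicot \cite{bernicot} has a different approach, by duality and Riesz transform inequalities, which assumes global doubling and does not recover the whole of Theorem \ref{IS}.

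Our proof discards a set of measure at most $Ct$, outside which $f$ is Lipschitz, and extends $f$ by McShane's formula \cite{mcshane}. This idea is not ours. It is the Lipschitz truncation of Liu \cite{liu} and Acerbi--Fusco \cite{acerbi}, and the closest versions are the Euclidean ones based on Vitali's lemma \cite[Section 6.6.3]{evans}, \cite[Theorem 3.8]{conti}. On metric spaces it is a standard way to prove the density of Lipschitz functions \cite{hajlasz,maly}. The chain of balls that we use comes from Haj\l asz--Koskela \cite[Theorem 3.2]{hajlaszkoskela}. Specialists may well know that truncation bounds the $K$-functional, but we know of no published proof of Theorem \ref{IS} along these lines.

Two observations keep the argument short. The first shortens the truncation itself. Usually one truncates at an arbitrary height, splits the gradient into a large and a small part, and proves or quotes a weak type estimate, which must then be converted into a bound by rearrangements. We start instead from the height $\alpha=N_q(h,t)$ and use only the inequality
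$$
\int_A h^q\,d\mu\le\alpha^q\max\{t,\mu(A)\}.
$$
Applied to a disjoint union of balls, it bounds the measure of the discarded set. (That bound is a form of the classical Riesz--Wiener rearrangement inequality, see \cite{asekritova}.) Applied to the discarded set, it bounds the error. The second observation is that a bounded function satisfies a Lipschitz condition at large distances. Only small balls therefore occur, and the local case needs no localization.

Section 2 fixes the notation and recalls the $K$-method. Theorem \ref{EK} is proved in section 3, and Theorem \ref{IS} and Corollary \ref{CIS} in section 4. Section 5 treats the homogeneous spaces. Compact manifolds are allowed throughout. We do not discuss the other settings of \cite[sections 7--8]{badr}.

\section{Preliminaries}

In what follows $M$ is a connected complete Riemannian manifold, with distance $d$ and measure $\mu$, and functions are real valued. Balls are open. A ball $B$ has radius $\rho(B)$, and $\lambda B$ is the concentric ball of radius $\lambda\rho(B)$. We write $f_B=\fint_Bf\,d\mu$ for the mean of $f$ on $B$, and $\|\cdot\|_p$ for the norm of $L_p(M,\mu)$.

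\subsection{Doubling}

\begin{dfn}
Property $(D_{loc})$ holds if there are $r_0,C>0$ such that $\mu(2B)\le C\mu(B)$ whenever $\rho(B)<r_0$. Property $(D)$ is the case $r_0=\infty$.
\end{dfn}

Applying this twice, we get a constant $C_D\ge1$ such that
\begin{equation}\label{D}
\mu(4B)\le C_D\,\mu(B)\qquad\text{if }\rho(B)<r_0/2.
\end{equation}

\subsection{The $K$-method and rearrangements}

For a compatible couple $(A_0,A_1)$ of Banach spaces and $t>0$, let
$$
K(a,t,A_0,A_1)=\inf\{\|a_0\|_{A_0}+t\|a_1\|_{A_1}:\ a=a_0+a_1\},
$$
with $\inf\emptyset=\infty$. For $0<\theta<1$ and $1\le p<\infty$, the space $(A_0,A_1)_{\theta,p}$ is defined by the finiteness of
$$
\|a\|_{\theta,p}=\Bigl(\int_0^\infty\bigl(t^{-\theta}K(a,t,A_0,A_1)\bigr)^p\,\frac{dt}t\Bigr)^{\frac1p}.
$$
For Corollary \ref{CIS} we need one case of the reiteration theorem \cite[Theorem 3.5.3]{bergh}: if $0<\theta,\eta<1$ and $1\le p,s<\infty$, then
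\begin{equation}\label{reit}
\bigl(A_0,(A_0,A_1)_{\eta,s}\bigr)_{\theta,p}=(A_0,A_1)_{\theta\eta,p}
\end{equation}
with equivalent norms.

The decreasing rearrangement of a measurable function $u$ is
$$
u^*(t)=\inf\{\lambda\ge0:\ \mu(\{|u|>\lambda\})\le t\}.
$$
Let $1\le s<\infty$. Since $\mu$ has no atoms, we have \cite[Chapter 2, Proposition 3.3]{bennett}
\begin{equation}\label{sup}
t^{\frac1s}N_s(u,t)=\sup_{\mu(A)\le t}\|u\|_{L_s(A)}.
\end{equation}
The function $N_s(u,\cdot)$ is non-increasing. Using \eqref{sup} with $\max\{t,\mu(A)\}$ in place of $t$, we find that every set $A$ of finite measure satisfies
\begin{equation}\label{key}
\int_A|u|^s\,d\mu\le N_s(u,t)^s\max\{t,\mu(A)\}.
\end{equation}
Finally, the bound $u^*\le N_s(u,\cdot)$ and Hardy's inequality \cite[Chapter 3, Lemma 3.9]{bennett} give
\begin{equation}\label{hardy}
\|u\|_p\le\|N_s(u,\cdot)\|_{L_p(0,\infty)}\le\Bigl(\frac p{p-s}\Bigr)^{\frac1s}\|u\|_p,\qquad s<p<\infty.
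\end{equation}

\section{Non-homogeneous Sobolev spaces}

\subsection{Sobolev spaces and the Poincar\'e inequality}

Let $W^1_{1,loc}$ be the space of locally integrable functions whose distributional gradient is locally integrable.

\begin{dfn}
For $1\le p<\infty$, the space $W^1_p$ consists of the $f\in W^1_{1,loc}$ for which
$$
\|f\|_{W^1_p}=\bigl\|\,|f|+|\nabla f|\,\bigr\|_p
$$
is finite. The space $W^1_\infty$ consists of the bounded Lipschitz functions, normed by the same formula.
\end{dfn}

For $p<\infty$, the smooth functions of finite norm are dense in $W^1_p$ by the Meyers--Serrin theorem \cite{meyers}, so these are the spaces of \cite{badr}. There $|f|$ and $|\nabla f|$ are measured separately and the results are added. This changes the norms, and by \eqref{sup} the quantities in Theorem \ref{EK}, by a factor of at most $2$.

We use four textbook facts. They are local, and follow in charts from their Euclidean versions \cite[Chapters 1 and 4]{evans}, \cite[Section 1.1]{mazya}.
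\begin{itemize}
\item[(a)] If $f$ is locally integrable, then $f_{B(x,s)}\to f(x)$ as $s\to0$, for almost every $x$.
\item[(b)] A $\Lambda$-Lipschitz function $g$ belongs to $W^1_{1,loc}$, and $|\nabla g|\le\Lambda$ almost everywhere.
\item[(c)] If $b\in W^1_{1,loc}$, then $\nabla b=0$ almost everywhere on $\{b=0\}$.
\item[(d)] If $f$ is a distribution with $|\nabla f|\in L_{q,loc}$, $1\le q<\infty$, then $f\in L_{q,loc}$. On any relatively compact open set, $f$ is a limit in the $W^1_q$ norm of functions in $C_0^\infty(M)$.
\end{itemize}

\begin{dfn}
The inequality $(P_{qloc})$ holds if there are $r_1,C>0$ such that
$$
\fint_B|f-f_B|^q\,d\mu\le C\rho(B)^q\fint_B|\nabla f|^q\,d\mu
$$
whenever $f$ is Lipschitz with compact support and $\rho(B)<r_1$. The inequality $(P_q)$ is the case $r_1=\infty$.
\end{dfn}

Balls are relatively compact because $M$ is complete. By (d) and H\"older's inequality, $(P_{qloc})$ therefore gives a constant $C_P$ such that
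\begin{equation}\label{P}
\fint_B|f-f_B|\,d\mu\le C_P\,\rho(B)\Bigl(\fint_B|\nabla f|^q\,d\mu\Bigr)^{\frac1q}
\end{equation}
whenever $|\nabla f|\in L_{q,loc}$ and $\rho(B)<r_1$.

\begin{rem}\label{up}
We use $(P_{qloc})$ only through \eqref{P}. By H\"older's inequality, \eqref{P} remains true when $q$ is increased.
\end{rem}

\subsection{Estimation of the $K$-functional}

Assume $(D_{loc})$ and $(P_{qloc})$, and put
$$
R=\min\{r_0/2,\,r_1\},\qquad L=\max\{8C_DC_P,\,4/R\}.
$$

\begin{prop}[Lipschitz truncation]\label{LT}
Let $f\in W^1_{1,loc}$, $h=|f|+|\nabla f|$ and $t>0$. Suppose that $\alpha=N_q(h,t)$ is finite. Then there is an $L\alpha$-Lipschitz function $g$ on $M$ such that
$$
|g|\le\alpha\qquad\text{and}\qquad\mu(\{f\ne g\})\le C_D\,t.
$$
\end{prop}

\begin{proof}
By \eqref{key}, $h\in L_{q,loc}$. Call a ball $B$ \emph{heavy} if $\rho(B)<R$ and $\int_Bh^q\,d\mu>\alpha^q\mu(B)$. Let $\Omega$ be the union of all heavy balls.

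\smallskip
\emph{Step 1: $\mu(\Omega)\le C_Dt$.} Cover a non-empty compact set $S\subset\Omega$ by finitely many heavy balls. Go through them by decreasing radius, and keep a ball if it is disjoint from those already kept. Each ball of the cover meets a kept ball of at least the same radius, so the triples of the kept balls cover $S$. The union $A$ of the kept balls satisfies, by \eqref{key},
$$
\alpha^q\mu(A)<\int_Ah^q\,d\mu\le\alpha^q\max\{t,\mu(A)\}.
$$
This forces $\mu(A)<t$. Hence $\mu(S)\le C_D\mu(A)\le C_Dt$ by \eqref{D}, and we take the supremum over $S$.

\smallskip
\emph{Step 2: $f$ is Lipschitz off $\Omega$.} Let $E$ be the set of $x\notin\Omega$ such that $f_{B(x,s)}\to f(x)$ as $s\to0$. By (a), $\mu(M\setminus E)\le C_Dt$. A ball $B$ that meets $E$ is not heavy. If also $\rho(B)<R$, then H\"older's inequality and \eqref{P} give
\begin{equation}\label{light}
|f_B|\le\alpha,\qquad\fint_B|f-f_B|\,d\mu\le C_P\,\alpha\,\rho(B).
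\end{equation}
In particular $|f|\le\alpha$ on $E$. We claim that
\begin{equation}\label{lip}
|f(x)-f(y)|\le L\alpha\,d(x,y)\qquad\text{for all }x,y\in E.
\end{equation}
Put $\delta=d(x,y)$. If $\delta\ge R/2$, then $|f(x)-f(y)|\le2\alpha\le L\alpha\delta$. If $0<\delta<R/2$, let $z$ be either $x$ or $y$, and set
$$
B_0=B(x,2\delta),\qquad B_k=B(z,2^{1-k}\delta)\quad(k\ge1).
$$
All these balls contain $z$, and $B_{k+1}\subset B_k\subset4B_{k+1}$. By \eqref{D} and \eqref{light},
$$
|f(z)-f_{B_0}|\le\sum_{k\ge0}|f_{B_{k+1}}-f_{B_k}|\le C_D\sum_{k\ge0}\fint_{B_k}|f-f_{B_k}|\,d\mu\le4C_DC_P\,\alpha\delta.
$$
Adding the estimates for $z=x$ and $z=y$ proves \eqref{lip}.

\smallskip
\emph{Step 3: extension.} Define
\begin{equation}\label{g}
g(x)=\min\Bigl\{\alpha,\ \inf_{y\in E}\bigl(f(y)+L\alpha\,d(x,y)\bigr)\Bigr\},
\end{equation}
so that $g=\alpha$ if $E$ is empty. This is an infimum of $L\alpha$-Lipschitz functions, all bounded below by $-\alpha$. Hence $g$ is $L\alpha$-Lipschitz and $|g|\le\alpha$. For $x\in E$, \eqref{lip} shows that the inner infimum equals $f(x)$, which is at most $\alpha$. So $g=f$ on $E$.
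\end{proof}

\begin{proof}[Proof of Theorem \ref{EK}]
Suppose that $f=b+g$ with $b\in W^1_r$ and $g\in W^1_\infty$. If $\mu(A)\le t$, the triangle inequality gives
$$
\|h\|_{L_r(A)}\le\|b\|_{W^1_r}+t^{\frac1r}\|g\|_{W^1_\infty}.
$$
The lower bound follows from \eqref{sup}.

For the upper bound we may assume that $\alpha=N_q(h,t)<\infty$. Take $g$ from Proposition \ref{LT}, and put $b=f-g$ and $A=\{b\ne0\}$. By (b), $\|g\|_{W^1_\infty}\le(L+1)\alpha$. By (c), $|b|+|\nabla b|$ vanishes almost everywhere outside $A$. Since $\mu(A)\le C_Dt$, H\"older's inequality and \eqref{key} give
$$
\|b\|_{W^1_r}\le(C_Dt)^{\frac1r-\frac1q}\,\bigl\|h+(L+1)\alpha\bigr\|_{L_q(A)}\le(L+2)\,\alpha\,(C_Dt)^{\frac1r}.
$$
Thus $b\in W^1_r$, and
$$
K(f,t^{\frac1r},W^1_r,W^1_\infty)\le\|b\|_{W^1_r}+t^{\frac1r}\|g\|_{W^1_\infty}\le2C_D(L+2)\,t^{\frac1r}\alpha.
$$
This is the upper bound, with $C=2C_D(L+2)$.
\end{proof}

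\section{Interpolation theorems}

\begin{proof}[Proof of Theorem \ref{IS}]
Let $f\in W^1_{1,loc}$ and $h=|f|+|\nabla f|$. Replacing $t$ by $t^{1/r}$ in the definition of the interpolation norm, we get
$$
\|f\|_{1-\frac rp,\,p}^p=\frac1r\int_0^\infty\bigl(t^{-\frac1r}K(f,t^{\frac1r},W^1_r,W^1_\infty)\bigr)^p\,dt.
$$
By Theorem \ref{EK}, the integrand lies between $N_r(h,t)^p$ and $C^pN_q(h,t)^p$. Since $r\le q<p$, \eqref{hardy} yields
$$
\|h\|_p\le r^{\frac1p}\|f\|_{1-\frac rp,\,p}\le C\Bigl(\frac p{p-q}\Bigr)^{\frac1q}\|h\|_p.
$$
These inequalities hold in $[0,\infty]$, and both spaces are contained in $W^1_{1,loc}$. So the spaces coincide and their norms are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CIS}]
Since $p>q_0$, inequality \eqref{P} holds for some $q<p$. By Remark \ref{up} we may take $p_1\le q<p$ and apply Theorem \ref{IS} with $r=p_1$. This settles the case $p_2=\infty$. If $p_2<\infty$, put $\eta=1-\frac{p_1}{p_2}$, so that $\theta\eta=1-\frac{p_1}p$. Using the theorem for $p_2$ and for $p$, together with \eqref{reit}, we obtain
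$$
(W^1_{p_1},W^1_{p_2})_{\theta,p}=\bigl(W^1_{p_1},(W^1_{p_1},W^1_\infty)_{\eta,p_2}\bigr)_{\theta,p}=(W^1_{p_1},W^1_\infty)_{\theta\eta,p}=W^1_p,
$$
with equivalent norms at each step.
\end{proof}

\section{Homogeneous Sobolev spaces}

\begin{dfn}
For $1\le p\le\infty$, the space $\dot W^1_p$ consists of the distributions $f$ with $|\nabla f|\in L_p$, taken modulo constants and normed by $\|\,|\nabla f|\,\|_p$.
\end{dfn}

By (d), these distributions belong to $W^1_{1,loc}$. We use the same letter for a function and its class.

\begin{thm}\label{EKH}
Let $M$ and $q$ be as in Theorem \ref{IHS}. There is a constant $C$ such that, for $1\le r\le q$, $t>0$ and $f\in W^1_{1,loc}$,
$$
t^{\frac1r}N_r(|\nabla f|,t)\le K(f,t^{\frac1r},\dot W^1_r,\dot W^1_\infty)\le C\,t^{\frac1r}N_q(|\nabla f|,t).
$$
\end{thm}

\begin{proof}
Put $h=|\nabla f|$. A decomposition $f=b+g$ modulo constants gives $h\le|\nabla b|+|\nabla g|$, and the lower bound follows from \eqref{sup} as before.

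Now suppose that $\alpha=N_q(h,t)<\infty$. Run Steps 1 and 2 of the proof of Proposition \ref{LT} with this $h$, with $R=\infty$ and with $L=8C_DC_P$. We lose only the bounds $|f_B|\le\alpha$ and $|f|\le\alpha$. In those steps they served for the case $\delta\ge R/2$, which no longer occurs. We thus get a set $E$ with $\mu(M\setminus E)\le C_Dt$ on which \eqref{lip} holds.

If $E$ is empty, let $g=0$. Otherwise replace \eqref{g} by
$$
g(x)=\inf_{y\in E}\bigl(f(y)+L\alpha\,d(x,y)\bigr).
$$
For a fixed $y_0\in E$, \eqref{lip} gives $g(x)\ge f(y_0)-L\alpha\,d(x,y_0)$, so $g$ is finite. It is $L\alpha$-Lipschitz and equals $f$ on $E$. By (b), (c), H\"older's inequality and \eqref{key},
$$
\|f-g\|_{\dot W^1_r}\le(C_Dt)^{\frac1r-\frac1q}\,\|h+L\alpha\|_{L_q(M\setminus E)}\le(L+1)\,\alpha\,(C_Dt)^{\frac1r}.
$$
Together with $\|g\|_{\dot W^1_\infty}\le L\alpha$, this proves the upper bound.
\end{proof}

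\begin{proof}[Proof of Theorem \ref{IHS}]
Repeat the proof of Theorem \ref{IS} with $h=|\nabla f|$, using Theorem \ref{EKH} in place of Theorem \ref{EK}.
\end{proof}

\begin{rem}
For $r=q$, Theorem \ref{EKH} determines $K$ up to constants on all of $\dot W^1_q+\dot W^1_\infty$. In \cite[section 5]{badr} the upper bound is stated for $f\in\dot W^1_p$ with $q\le p<\infty$.
\end{rem}

\end{document}
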